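\documentclass{amsart}

\usepackage{amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Frankl--Tokushige product conjecture for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Frankl and Tokushige on $r$-cross intersecting families of subspaces, for every $r$, every dimension and every finite field. We also show, for every $t$, that stars maximize the product of the sizes of $r$-cross $t$-intersecting families of $k_i$-subspaces of $\mathbb{F}_q^n$ whenever $k_1+\dots+k_r<(r-1)n$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s, Ko and Rado \cite{EKR} showed that, for large $n$, a largest family of $k$-subsets of an $n$-set any two of which share $t$ points is obtained by fixing $t$ points.
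The analogue for the set $\gauss{V}{k}$ of $k$-subspaces of $V=\mathbb{F}_q^n$, i.e., for the Grassmann graph $J_q(n,k)$, is due to Hsieh \cite{Hsieh} and to Frankl and Wilson \cite{FW}.
We study the version with $r\geqslant 2$ families.
Let $1\leqslant t\leqslant k_i<n$.
Families $\mathcal{F}_i\subseteq\gauss{V}{k_i}$ $(1\leqslant i\leqslant r)$ are \emph{$r$-cross $t$-intersecting} if $\dim(F_1\cap\dots\cap F_r)\geqslant t$ for all choices of $F_i\in\mathcal{F}_i$.
One asks when the \emph{stars} through a common $t$-subspace have the largest product, that is, when
\begin{equation}\label{product}
	\prod_{i=1}^r|\mathcal{F}_i|\leqslant\prod_{i=1}^r\gauss{n-t}{k_i-t}.
\end{equation}
Frankl and Tokushige (see \cite{FT,CLLV}) conjectured \eqref{product} for $t=1$ and $k_1=\dots=k_r=k\leqslant(r-1)n/r$; for larger $k$, any $r$ subspaces meet.
Chowdhury and Patk\'os \cite{CP} treated the case of $r$ identical families.
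For $r=2$, inequality \eqref{product} was proved by Tokushige \cite{Tokushige} when $k_1=k_2\leqslant n/2$, and by Suda and Tanaka \cite{SuT} when $t=1$ and $k_1,k_2\leqslant n/2$.
Cao, Lu, Lv and Wang \cite{CLLV} obtained it for all $r$ and $t$ when $n\geqslant k_1+k_2+t+1$, where $k_1,k_2$ are the two largest dimensions; see also \cite{WL}.
The closest work is the recent product theorem of Shimizu and Tokushige \cite{ShT} for $t=1$, which to our knowledge requires $n-k$ to be large in terms of $q$ and $r$.

We prove the conjecture in full.
In the critical dimension $rk=(r-1)n$ we follow the two steps of Tanaka \cite{Tanaka12}: a feasible solution to the dual of Delsarte's linear program gives the bound, and equality forces a \emph{descendent}, a subset whose width and dual width \cite{BGKM} add up to the diameter.
The method concerns pairs of subspaces, but a second moment estimate carries it from $r-1$ families to $r$ without loss (\S\ref{sec:critical}).
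Below the critical dimension, a compression (\S\ref{sec:compression}) and a count (\S\ref{sec:theorem}) give \eqref{product} for \emph{all} $t$ and \emph{all} $k_i$ with $\sum_ik_i<(r-1)n$.
We do not settle the critical dimension when both $r\geqslant3$ and $t\geqslant2$.

\section{The linear programming approach in the critical dimension}\label{sec:critical}

Throughout, we pass to annihilators and put $\ell_i=n-k_i$ and $s=n-t$, so that $1\leqslant\ell_i\leqslant s$.
A \emph{system} is a tuple of nonempty families $Y_i\subseteq\gauss{V}{\ell_i}$ such that
\begin{equation*}
	\dim(x_1+\dots+x_r)\leqslant s\quad(x_1\in Y_1,\dots,x_r\in Y_r).
\end{equation*}
It is \emph{full} if $Y_i=\gauss{U}{\ell_i}$ $(1\leqslant i\leqslant r)$ for a single $s$-subspace $U$; full systems correspond to stars.
Subspaces are \emph{disjoint} if they meet in $0$.
We shall use Rado's theorem in its deficiency form \cite{Rado,Perfect}: for a subspace $S$ and nonempty subsets $M_i$ $(i\in I)$ of $V$,
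\begin{equation}\label{rado}
	\max_{v_i\in M_i}\dim\bigl(S+\langle v_i:i\in I\rangle\bigr)=\min_{J\subseteq I}\Bigl(\dim\Bigl(S+\sum_{i\in J}\langle M_i\rangle\Bigr)+|I\setminus J|\Bigr).
\end{equation}

In this section $t=1$, $\ell_1=\dots=\ell_r=\ell$ and $n=r\ell$.
Put $b=q^{\ell}$ and let $\E$ denote the average over $\gauss{V}{\ell}$.
Let $\chi_i$ be the characteristic function of $Y_i$, and $\mu_i=\E\chi_i$ its density.
The $\ell$-subspaces of a hyperplane have density $\pi_r=(b^{r-1}-1)/(b^r-1)$.
We show by induction on $r$ that $\prod_i\mu_i\leqslant\pi_r^r$, with equality only if the system is full, or if $r=2$ and $Y_1=Y_2$ consists of all $\ell$-subspaces through a point.

The case $\ell=1$ follows from \eqref{rado}.
Some $j\geqslant2$ of the families lie in a common $(j-1)$-subspace.
If $j=r$ we are done.
If $j<r$, then $\gauss{j-1}{1}<q^{j-r}\gauss{r-1}{1}$ and $\gauss{r}{1}<q^j\gauss{r-1}{1}$, whence $\prod_i|Y_i|<\gauss{r-1}{1}^r$.
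From now on let $\ell\geqslant2$, so that $b=4$ or $b\geqslant8$.

Let $(T\chi)(x)$ be the average of $\chi$ over the $\ell$-subspaces disjoint from $x$.
Then $T$ belongs to the Bose--Mesner algebra of $J_q(n,\ell)$, and its eigenvalues in the $Q$-polynomial ordering are \cite{FW,GN}
\begin{equation*}
	\theta_j=(-1)^jq^{\binom{j}{2}-\ell j}\gauss{n-\ell-j}{\ell-j}\gauss{n-\ell}{\ell}^{-1}\quad(0\leqslant j\leqslant\ell).
\end{equation*}
Put $\lambda=-\theta_1=(b-1)/(b^r-b)$.
The vector $\bm{f}$ with $f_j=(\theta_j+\lambda)/(1+\lambda)$ is the dual feasible solution of \cite{Tanaka12} for $t=1$.
We use its positivity in a two-sided form.
Since $|\theta_{j+1}/\theta_j|=q^{j-\ell}(q^{\ell-j}-1)/(q^{n-\ell-j}-1)<1$, we have $|\theta_j|<\lambda$ for $j\geqslant2$.
Hence
\begin{equation}\label{variance}
	\E(T\chi_i-\mu_i)^2\leqslant\lambda^2\mu_i(1-\mu_i).
\end{equation}
Equality holds only if $\chi_i$ lies in the sum of the eigenspaces for $\theta_0$ and $\theta_1$, i.e., $Y_i$ has dual width $w^*\leqslant1$.
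In that case $T\chi_i-\mu_i=-\lambda(\chi_i-\mu_i)$.

Let $r=2$ and $\nu=\sqrt{\mu_1\mu_2}$.
As $T\chi_1$ vanishes on $Y_2$,
\begin{equation*}
	\nu^2=-\E\bigl[(T\chi_1-\mu_1)(\chi_2-\mu_2)\bigr]\leqslant\lambda\nu\sqrt{(1-\mu_1)(1-\mu_2)}\leqslant\lambda\nu(1-\nu),
\end{equation*}
so $\nu\leqslant\lambda/(1+\lambda)=\pi_2$ (cf.~\cite{Tokushige}).
Equality forces $\mu_1=\mu_2$, $w^*\leqslant1$, and then $\chi_1=\chi_2$.
No two members of $Y_1$ are then disjoint, so its width $w$, the largest distance between two members, is at most $\ell-1$.
Since $w+w^*\geqslant\ell$ by \cite{BGKM}, $Y_1$ is a descendent of $J_q(2\ell,\ell)$ with $w^*=1$.
By the classification in \cite{GN,Tanaka06}, it consists of all $\ell$-subspaces in a hyperplane or of all those through a point.

Now let $r\geqslant3$, write $\pi=\pi_r$, and suppose $\prod_i\mu_i\geqslant\pi^r$.
We may assume that $\mu_r$ is the smallest density.
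Put $\mu=\min\{\mu_r,\pi\}$, so that $\mu<1/4$ and
\begin{equation}\label{large}
	\mu\prod_{i<r}\mu_i\geqslant\pi^r.
\end{equation}
We shall factor out a member of $Y_r$ that changes the other densities as little as possible.
(Induction through links also underlies the Hoffman bound of \cite{FGL}, and the centering at $c$ below is the device of Cantelli's inequality.)
Define functions $z_i$ $(i<r)$ and numbers $\delta,c\geqslant0$ by
\begin{equation*}
	z_i=\frac{T\chi_i}{\mu_i}-1,\qquad(r-1)\delta^2=\lambda^2\,\frac{1-\mu}{\mu}\sum_{i<r}\frac{1-\mu_i}{\mu_i},\qquad c=\frac{\mu\delta}{1-\mu}.
\end{equation*}
Here $\delta>0$, since $\mu_1=\dots=\mu_{r-1}=1$ is impossible in a system.
As $\E z_i=0$, \eqref{variance} gives
\begin{equation}\label{moment}
	\E\sum_{i<r}(z_i-c)^2\leqslant(r-1)(\delta c+c^2)=\mu(r-1)(\delta+c)^2.
\end{equation}
Since $\mu\leqslant\mu_r$, some $x\in Y_r$ satisfies
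\begin{equation}\label{good}
	\sum_{i<r}(z_i(x)-c)^2\leqslant(r-1)(\delta+c)^2.
\end{equation}

We next bound $\delta$.
From $b\pi\geqslant1-b^{1-r}$ and $(1-b^{1-r})^{r+2}\geqslant1-\frac{5}{4b}\geqslant(1-\frac1b)^2$ we get $\lambda^2\pi^{-r}\leqslant b^{2-r}$.
The product of $\sum_{i<r}(1-\mu_i)/\mu_i$ and $\prod_{i<r}\mu_i$ is at most $1$, being the probability that exactly one of $r-1$ independent events fails.
So \eqref{large} yields
\begin{equation}\label{delta}
	(r-1)\delta^2\leqslant(1-\mu)b^{2-r}.
\end{equation}
In particular $\delta\leqslant1/\sqrt8$, and
\begin{equation*}
	\sqrt{r-1}\,(\delta+c)=\frac{\sqrt{r-1}\,\delta}{1-\mu}\leqslant\frac{1}{\sqrt3}<1-\delta.
\end{equation*}
Thus $-\delta$ and, by \eqref{good}, all the $z_i(x)$ lie in the interval $(\delta+c-1,\infty)$.
On this interval the function
\begin{equation*}
	g(z)=\log(1+z)+\frac{(z-c)^2}{2(\delta+c)(1-\delta)},\quad\text{with}\quad g'(z)=\frac{(z+\delta)(z+1-\delta-c)}{(1+z)(\delta+c)(1-\delta)},
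\end{equation*}
is smallest at $-\delta$.
Summing $g(z_i(x))\geqslant g(-\delta)$ and using \eqref{good}, we find that $\prod_{i<r}(1+z_i(x))\geqslant(1-\delta)^{r-1}$, strictly so if \eqref{good} is strict.

Let $\bar{Y}_i$ $(i<r)$ consist of the images in $V/x$ of the members of $Y_i$ disjoint from $x$, and let $\bar{\mu}_i$ be its density.
All $\ell$-subspaces of $V/x$ have equally many lifts disjoint from $x$.
Hence $\bar{\mu}_i\geqslant(T\chi_i)(x)$, with equality only if $Y_i$ contains every such lift of every member of $\bar{Y}_i$.
The $\bar{Y}_i$ form a system of $r-1$ families in $V/x$, so by induction
\begin{equation}\label{chain}
	(1-\delta)^{r-1}\prod_{i<r}\mu_i\leqslant\prod_{i<r}(T\chi_i)(x)\leqslant\prod_{i<r}\bar{\mu}_i\leqslant\pi_{r-1}^{r-1}.
\end{equation}
Put $\delta_0=\lambda(1-\pi)/\pi$ and $\alpha=\mu/\pi\leqslant1$.
Direct calculation gives $\pi_{r-1}=\pi(1-\delta_0)$, so \eqref{large} and \eqref{chain} imply
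\begin{equation}\label{alpha}
	\alpha\geqslant\left(\frac{1-\delta}{1-\delta_0}\right)^{r-1}.
\end{equation}
By \eqref{delta}, the right side is at least $1-\sqrt{3/16}$ if $r\geqslant4$, and at least $9/16$ if $r=3$ and $b\geqslant8$.
If $r=3$ and $b=4$, then $\delta_0=0.16$ and it is at least $(0.64/0.84)^2$.
In every case $\alpha>1/2$.
On the other hand, $\mu_i\geqslant\mu$ gives
\begin{equation*}
	\delta\leqslant\frac{\lambda(1-\mu)}{\mu}=\delta_0+\frac{\lambda}{\pi}\cdot\frac{1-\alpha}{\alpha}.
\end{equation*}
Since $(r-1)\lambda/\pi_{r-1}\leqslant(r-1)b^{2-r}\leqslant1/2$, Bernoulli's inequality turns \eqref{alpha} into $1-\alpha\leqslant(1-\alpha)/(2\alpha)$.
Therefore $\alpha=1$.
Now all $\mu_i\geqslant\pi$ and $\delta\leqslant\delta_0$, so \eqref{chain} forces $\mu_1=\dots=\mu_r=\pi$.
This proves the bound.

It remains to identify the system.
We have $\delta=\delta_0$ and $c=\lambda$, and equality holds throughout \eqref{chain} for every $x\in Y_r$ satisfying \eqref{good}.
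So \eqref{good} is never strict on $Y_r$.
Comparing with \eqref{moment}, we see for $i<r$ that \eqref{variance} is tight and that $z_i=c$ outside $Y_r$.
The first fact gives $z_i=\lambda(1-\chi_i/\pi)$, and the second then gives $Y_i\subseteq Y_r$.
Hence all the families equal one family $Y$.
Fix $x\in Y$.
By equality in \eqref{chain} and induction, one of the following holds:
\begin{enumerate}
\item[(a)] for some hyperplane $H\supseteq x$, $Y$ contains all $\ell$-subspaces of $H$ disjoint from $x$;
\item[(b)] $r=3$, and for some $(\ell+1)$-subspace $x^+\supseteq x$, $Y$ contains all $\ell$-subspaces that are disjoint from $x$ but not from $x^+$.
\end{enumerate}
In case (b), take a basis $e_0,\dots,e_\ell,v_1,\dots,v_{2\ell-1}$ of $V$ with $x=\langle e_1,\dots,e_\ell\rangle$ and $e_0\in x^+$.
Then $Y$ contains
\begin{gather*}
	\langle e_0,v_1,\dots,v_{\ell-1}\rangle,\qquad\langle e_0+e_1,v_\ell,\dots,v_{2\ell-2}\rangle,\\
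	\langle e_0+e_2,v_{2\ell-1},v_1+e_3,\dots,v_{\ell-2}+e_\ell\rangle,
\end{gather*}
which together span $V$, a contradiction.
In case (a), suppose $y\in Y$ is not contained in $H$, and let $C$ be a complement of $y\cap H$ in $H$.
Identify $C$ with $(\mathbb{F}_q^\ell)^{r-1}$ so that $C\cap x$ lies in the diagonal.
The $r-1\geqslant2$ summands are disjoint from $x$, so they belong to $Y$, and with $y$ they span $V$.
This is again impossible, so $Y=\gauss{H}{\ell}$.
We have proved

\begin{lem}\label{critical}
Let $t=1$, $\ell_1=\dots=\ell_r=\ell$ and $n=r\ell$.
Then every system satisfies $\prod_i|Y_i|\leqslant\gauss{n-1}{\ell}^r$.
Equality holds only if the system is full, or if $r=2$ and $Y_1=Y_2$ consists of all $\ell$-subspaces through a point. \qed
\end{lem}

\section{A compression for families of subspaces}\label{sec:compression}

From now on $t$ and the $\ell_i$ are arbitrary, subject to $L:=\sum_i\ell_i\geqslant n+1$; this is the condition $\sum_ik_i<(r-1)n$.
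Call a system \emph{optimal} if $\prod_i|Y_i|$ is as large as possible.
The operation below is modeled on the shifting of set families \cite{Frankl} and on the degenerations in the exterior algebra used in \cite{SW,Woodroofe}.

Consider an optimal system.
If an $(\ell_i-1)$-subspace $E$ lies in some member of $Y_i$, let $M_i(E)$ be the union of all members of $Y_i$ containing $E$.
This is a subspace.
Indeed, since nothing can be added to $Y_i$, it is the intersection of those spaces $E+\sum_{j\ne i}x_j$ $(x_j\in Y_j)$ that have dimension $s$, or $V$ if there are none.

Fix a hyperplane $H$ and a vector $e\notin H$.
Group the members of $Y_i$ not contained in $H$ by their \emph{trace} $E$ on $H$.
The group with trace $E$ is $\{E+\langle v\rangle:v\in M_i(E)\setminus H\}$.
The \emph{$(H,e)$-compression} keeps the members inside $H$, and replaces each such group by
\begin{equation*}
	\{E+\langle v\rangle:v\in M_i'(E)\setminus H\},\quad\text{where }M_i'(E)=(M_i(E)\cap H)+\langle e\rangle.
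\end{equation*}
Since $\dim M_i'(E)=\dim M_i(E)$, the new families $Y_i'$ satisfy $|Y_i'|=|Y_i|$.

\emph{The $Y_i'$ form a system}, which is therefore optimal.
To see this, take $x_i'\in Y_i'$ and let $I=\{i:x_i'\not\subseteq H\}$.
Put $E_i=x_i'\cap H$ for all $i$, and $S=\sum_iE_i\subseteq H$.
For $M_i=M_i(E_i)$ $(i\in I)$ the left side of \eqref{rado} is at most $s$.
For nonempty $J\subseteq I$, the space $S+\sum_{i\in J}(M_i\cap H)$ has codimension $1$ in $S+\sum_{i\in J}M_i'(E_i)$, and codimension at least $1$ in $S+\sum_{i\in J}M_i$.
So replacing each $M_i$ by $M_i'(E_i)$ does not increase the right side of \eqref{rado}, and $\dim\sum_ix_i'\leqslant s$.

\emph{If the new system is full, then so was the old one.}
Suppose $Y_i'=\gauss{U}{\ell_i}$ for all $i$.
If $U\subseteq H$, nothing has moved.
Otherwise put $W=U\cap H$, of dimension $s-1$.
The traces occurring in $Y_i$ are exactly the $(\ell_i-1)$-subspaces $E$ of $W$, and $M_i'(E)=U$ for each of them.
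Thus $M_i(E)$ is an $s$-subspace meeting $H$ in $W$.
Moreover, each subspace of $W$ of dimension at most $\ell_i$ lies in a member of $Y_i$.

Let $i\ne j$, and let $E,E'$ be traces for $Y_i,Y_j$ with $\dim(E+E')=\min\{s-1,\ell_i+\ell_j-2\}$.
As $L-2\geqslant s-1$, we can choose members of the remaining families whose sum with $E+E'$ contains $W$.
Adding members of $Y_i$ and $Y_j$ with traces $E$ and $E'$, we obtain a sum containing $M_i(E)+M_j(E')$.
Hence $M_i(E)=M_j(E')$.
Any two traces for $Y_i$ admit a common such $E'$: take one that contains, or is contained in, a common complement of the two in $W$.
So $M_i(E)$ depends on neither $E$ nor $i$.
This $s$-subspace contains all members of all the $Y_i$, and the old system is full.

Now fix a flag $0=U_0\subset U_1\subset\dots\subset U_n=V$.
The \emph{pivots} of a subspace $x$ are the $\dim x$ indices $j$ with $x\cap U_j\ne x\cap U_{j-1}$; let $P(x)$ be the set of them.
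Call a system \emph{shifted} if, whenever $x\in Y_i$, $h\in P(x)$, $j\notin P(x)$ and $1\leqslant j<h$, some member of $Y_i$ has pivot set $(P(x)\setminus\{h\})\cup\{j\}$.

Suppose some optimal system is not full, and among such systems choose one maximizing
\begin{equation*}
	\Phi=\sum_{i=1}^r\sum_{y\in Y_i}\sum_{u=1}^n\dim(y\cap U_u).
\end{equation*}
Given $x\in Y_i$, $h$ and $j$ as above, choose $e_u\in U_u\setminus U_{u-1}$ $(1\leqslant u\leqslant n)$ with $e_u\in x$ for $u\in P(x)$.
Let $H$ be the hyperplane on which the $j^{\text{th}}$ and $h^{\text{th}}$ coordinates in this basis sum to zero, and apply the $(H,e_j)$-compression.
The terms of $\Phi$ with $u<j$ have the same total as before, since $U_u\subseteq H$.
Let $u\geqslant j$, and consider a group with trace $E$ and associated spaces $M,M'$.
The dimension of $(E+\langle v\rangle)\cap U_u$ is $\dim(E\cap U_u)+1$ if $v\in E+U_u$, and $\dim(E\cap U_u)$ otherwise.
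The number of $v\in M\setminus H$ lying in $E+U_u$ is either $0$ or $(q-1)|M\cap H\cap(E+U_u)|$.
For $M'$ it is the latter, because $e_j\in M'\cap U_u$.

So no group's contribution decreases for any $u$.
The new system is optimal and not full, so none increases either.
Taking $E=x\cap H=\langle e_u:u\in P(x),\,u\ne h\rangle$ and $u=j$, we find $v\in M_i(E)\setminus H$ lying in $E+U_j$.
After subtracting a vector of $E$ we have $v\in U_j\setminus U_{j-1}$, and $E+\langle v\rangle\in Y_i$ has the required pivots.
This gives

\begin{lem}\label{shifted}
Let $L\geqslant n+1$.
If some optimal system is not full, then some shifted optimal system is not full. \qed
\end{lem}

We also need the lattice path property of shifted families, which for sets is due to Frankl \cite{Frankl}.
Let $p_u(x)=\dim(x+U_u)/U_u$ be the number of pivots of $x$ exceeding $u$.
Take members $x_i\in Y_i$ of a shifted system, and suppose $u+\sum_ip_u(x_i)>s$ for all $0\leqslant u\leqslant s$.
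List all the pivots of the $x_i$, with multiplicity, in decreasing order.
The first $s+1$ of them are at least $s+1,s,\dots,1$, respectively.
So there are a partition of $\{1,\dots,s+1\}$ into sets $J_i$, and injections $\phi_i:J_i\to P(x_i)$ with $\phi_i(j)\geqslant j$.
While some $j\in J_i$ is not a pivot of $x_i$, we shift the pivot $\phi_i(j)$ to $j$ and reset $\phi_i(j)=j$.
We end with members whose sum has the pivots $1,\dots,s+1$, which is impossible.

Hence there is a largest $u\leqslant s$ with $u+\sum_ip_u(x_i)\leqslant s$.
If $u<s$, then $\sum_ip_{u+1}(x_i)\geqslant s-u\geqslant\sum_ip_u(x_i)$.
If $u=s$, then no pivot exceeds $u$.
In either case we obtain

\begin{lem}\label{path}
For any members $x_i\in Y_i$ of a shifted system there is $u$ $(0\leqslant u\leqslant s)$ such that $\sum_ip_u(x_i)=s-u$ and $u+1$ is a pivot of none of the $x_i$. \qed
\end{lem}

\section{The product theorem for $r$-cross $t$-intersecting families}\label{sec:theorem}

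Keep the assumption $L\geqslant n+1$, and put $G=\prod_i\gauss{s}{\ell_i}$.
We show that a shifted system that is not full has $\prod_i|Y_i|<G$.
By Lemma \ref{shifted}, every optimal system is then full.

Given integers $m_i$ with $0\leqslant m_i\leqslant\ell_i$, write
\begin{equation*}
	m=\sum_im_i,\qquad u=s-m,\qquad a_i=\ell_i-m_i.
\end{equation*}
Call $(m_1,\dots,m_r)$ a \emph{type} if $a_i\leqslant u$ for all $i$.
For a type, let $K_i$ be the set of $\ell_i$-subspaces $x$ with $p_u(x)=p_{u+1}(x)=m_i$.
Since $\dim V/U_{u+1}=m+t-1$,
\begin{equation*}
	|K_i|=q^{m_i(u+1-a_i)}\gauss{u}{a_i}\gauss{m+t-1}{m_i}.
\end{equation*}
By Lemma \ref{path}, the sets $K_1\times\dots\times K_r$ cover $Y_1\times\dots\times Y_r$.

Suppose first that, for some type, $p_u(x)\leqslant m_i$ for all $i$ and all $x\in Y_i$.
If $m=0$, then all members lie in $U_s$, and $\prod_i|Y_i|<G$ as the system is not full.
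Let $m\geqslant1$.
Each member of $Y_i$ lies in a $(u+m_i)$-subspace containing $U_u$, so
\begin{equation*}
	|Y_i|\leqslant\gauss{m+t}{m_i}\gauss{u+m_i}{\ell_i}\leqslant q^{m_i(m+t+1-m_i)-\ell_i(m-m_i)}\gauss{s}{\ell_i},
\end{equation*}
where the second inequality is strict if $m_i\geqslant1$.
The exponents add up to
\begin{equation*}
	\sum_im_i(m+t+1+a_i-L)\leqslant m(n+1-L)\leqslant0,
\end{equation*}
and again $\prod_i|Y_i|<G$.

We may therefore assume that, for every type, some $Y_i$ has a member $x$ with $p_u(x)>m_i$.
Fix a type.
By shifting pivots we may arrange that $p_u(x)=m_i+1$ and $u+1\in P(x)$.
Choose $x_j\in K_j$ $(j\ne i)$ uniformly and independently.
Then the spaces $x_j\cap U_u$ and the images of the $x_j$ in $V/U_{u+1}$ are uniformly distributed and mutually independent.
Consider the two independent events:
\begin{enumerate}
\item[(A)] $x\cap U_u$ and the $x_j\cap U_u$ span $U_u$;
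\item[(B)] the images of $x$ and of the $x_j$ in $V/U_{u+1}$ span a space of dimension $m$.
\end{enumerate}
If both occur, then $x+\sum_{j\ne i}x_j$ contains $U_{u+1}$ and has dimension $u+1+m=s+1$, so $x_j\notin Y_j$ for some $j$.

Put $\eta_t=\prod_{h\geqslant t}(1-q^{-h})$.
A uniform $a$-subspace can be generated by choosing $a$ uniform vectors, or $a$ uniform points, and then a uniform $a$-subspace containing them.
In (A), the quotient $U_u/(x\cap U_u)$ has dimension $d=u-a_i+1$, and $\sum_{j\ne i}a_j\geqslant d+t$ vectors are available.
So (A) has probability at least $\prod_{h=t+1}^{t+d}(1-q^{-h})\geqslant\eta_{t+1}$.
In (B), by symmetry, the image of $x$ may be taken at random as well.
So (B) is at least as likely as the independence of $m$ random points, which has probability
\begin{equation*}
	c_m=\prod_{h=1}^{m-1}\frac{q^{m+t-1}-q^h}{q^{m+t-1}-1}\geqslant\eta_t\qquad(c_0=c_1=1).
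\end{equation*}
It follows that, for every type,
\begin{equation}\label{loss}
	\prod_j|Y_j\cap K_j|\leqslant(1-\eta_{t+1}c_m)\prod_j|K_j|.
\end{equation}

Next we sum over the types with a given $m$.
Expanding each factor of $G$ by the $q$-Vandermonde identity for $s=u+m$, and keeping only the terms indexed by these types, we get
\begin{equation*}
	G\geqslant\sum_{\text{types}}\ \prod_iq^{a_i(m-m_i)}\gauss{u}{a_i}\gauss{m}{m_i}.
\end{equation*}
The ratio of $\prod_i|K_i|$ to the corresponding term is
\begin{equation*}
	q^{m(s+1-L)}\prod_i\ \prod_{h=m-m_i+1}^{m}\frac{q^{h+t-1}-1}{q^h-1}\leqslant q^{-tm}\gauss{m+t-1}{m}=:\beta_m.
\end{equation*}
Here we used that $s+1-L\leqslant-t$, and that the fraction is nonincreasing in $h$, so its $m$ arguments may be lowered to $1,\dots,m$.
Thus the sum of $\prod_i|K_i|$ over these types is at most $\beta_mG$.
By the $q$-binomial theorem,
\begin{equation*}
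	B:=\sum_{m\geqslant0}\beta_m=\prod_{h=1}^t(1-q^{-h})^{-1}<\eta_1^{-1}.
\end{equation*}
Together with \eqref{loss} this gives $\prod_i|Y_i|\leqslant RG$, where
\begin{equation*}
	R=B-\eta_{t+1}\sum_{m\geqslant0}\beta_mc_m\leqslant B(1-\eta_t\eta_{t+1}).
\end{equation*}

The number $R$ depends only on $q$ and $t$, and it is always less than $1$.
For $q\geqslant3$ we have $\eta_1>0.56$ and $\eta_2>0.84$.
For $q=2$ we have $\eta_1>0.2887$, $\eta_2>0.5774$, $\eta_3>0.7698$ and $\eta_4>0.8798$.
The first four rows below use $R\leqslant B(1-\eta_t\eta_{t+1})$.
The fifth uses $\beta_0+\beta_1=7/4$, and the last uses $\beta_m=2^{-m}$, $c_2=2/3$ and $c_3=24/49$.
\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline\hline
$q$ & $t$ & upper bound on $R$ \\
\hline
$\geqslant3$ & $1$ & $\frac32(1-0.56\cdot0.84)<0.80$ \\
$\geqslant3$ & $\geqslant2$ & $(1-0.84^2)/0.56<0.53$ \\
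$2$ & $\geqslant4$ & $(1-0.8798^2)/0.2887<0.79$ \\
$2$ & $3$ & $\frac{64}{21}(1-0.7698\cdot0.8798)<0.99$ \\
$2$ & $2$ & $\frac83-0.7698\,(\frac74+\frac{11}{12}\cdot0.5774)<0.92$ \\
$2$ & $1$ & $2-0.5774\,(1+\frac12+\frac16+\frac3{49}+\frac18\cdot0.2887)<0.99$ \\
\hline\hline
\end{tabular}
\end{center}
\smallskip
Hence every optimal system is full when $L\geqslant n+1$.

Finally, if all $k_i\leqslant(r-1)n/r$, then either $L\geqslant n+1$ or all $\ell_i$ equal $n/r$.
For $t=1$ the latter case is Lemma \ref{critical}.
Returning from annihilators to the original families, we arrive at our result.

\begin{thm}
Let $q$ be a prime power, $r\geqslant2$ and $1\leqslant t\leqslant k_i<n$, and let $\mathcal{F}_i\subseteq\gauss{V}{k_i}$ $(1\leqslant i\leqslant r)$ be $r$-cross $t$-intersecting.
Assume one of the following:
\begin{enumerate}
\item[(i)] $t=1$ and $k_i\leqslant(r-1)n/r$ for all $i$;
\item[(ii)] $k_1+\dots+k_r<(r-1)n$.
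\end{enumerate}
Then
\begin{equation*}
	\prod_{i=1}^r|\mathcal{F}_i|\leqslant\prod_{i=1}^r\gauss{n-t}{k_i-t}.
\end{equation*}
Equality holds if and only if the $\mathcal{F}_i$ are the stars through a common $t$-subspace, or else $r=2$, $t=1$, $k_1=k_2=n/2$ and $\mathcal{F}_1=\mathcal{F}_2=\gauss{H}{n/2}$ for a hyperplane $H$. \qed
\end{thm}

Part (i) contains the Frankl--Tokushige conjecture.
Part (ii), applied to identical families, extends the theorem of \cite{CP} to $r$-wise $t$-intersecting families for all $t$ when $rk<(r-1)n$.
The inequality in (ii) cannot in general be relaxed to allow equality.
For example, let $r=2$, $k_1=t$, $k_2=n-t$ and $n\geqslant2t+2$, and fix a $(t+1)$-subspace $Z$.
The $t$-subspaces of $Z$ and the $(n-t)$-subspaces containing $Z$ are cross $t$-intersecting, and the product of their numbers is $\gauss{t+1}{1}\gauss{n-t-1}{t}>\gauss{n-t}{t}$.

\end{document}
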